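\documentclass[aps,prl,twocolumn,nofootinbib,fleqn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\newcommand{\CP}{\ensuremath{\mathcal{CP}}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ASG}{A_{\mathrm{SG}}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{Z})}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Strong \CP, Quark Hierarchies and the CKM Phase from a \CP-Violating Cusp}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modular invariance can set $\bar\theta=0$ and generate quark mass hierarchies near a
cusp, but the weak \CP\ phase then comes out suppressed. We prove that this is
unavoidable for $\SL$: at a \CP-invariant cusp, hierarchies of the observed type
flatten the unitarity triangle for any weights and finite-image representations.
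The obstruction disappears if the modular group has two cusps that \CP\ exchanges.
We construct a one-modulus supergravity model based on $\Gamma(2)$, with the quark
doublets in a triplet of $\mathrm{PSL}(2,7)$. Its Yukawa determinant is proportional
to $\eta^{36}$ for all allowed couplings, which gives $\bar\theta=0$ under the usual
assumptions on thresholds and supersymmetry breaking. The cusp produces the mass
hierarchies and the Wolfenstein pattern, and the CKM phase tends to a nonzero
constant there. An explicit choice of couplings reproduces all ten quark observables
within one standard deviation.
\end{abstract}

\maketitle

\section{Introduction}

The quark sector has three features that call for an explanation. The QCD angle obeys
$|\bar\theta|\lesssim10^{-10}$, the masses and mixing angles are hierarchical, and the
Cabibbo--Kobayashi--Maskawa (CKM) phase is of order one.

Modular flavor symmetries~\cite{Feruglio17,LiuDing} bear on all three. The Yukawa
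couplings are vector-valued modular forms (VVMFs) of a modulus $\tau$. Hierarchies
arise near special values of $\tau$~\cite{FGRT,NPP,CLLR}, and $\tau$ can be the only
source of \CP\ violation~\cite{NPPT}. If the Yukawa determinant has weight zero, it is
a real constant and $\bar\theta$ vanishes~\cite{FST,FPST,PP}. Feruglio, Marrone,
Strumia and Titov extended this to determinants that vanish at the cusp, compensated by
a gauge threshold~\cite{FMST}. Their model fits the data, but its determinant requires
specially chosen coefficients and its hierarchies come from the K\"ahler potential.
Liu, Ratz and Stewart (LRS) showed that non-Abelian multiplets can enforce such a
determinant, and that its zero at the cusp yields mass hierarchies~\cite{LRS}. Their
model does not fit the data, and its weak phase is suppressed near the cusp.

This suppression is familiar from many examples~\cite{KKNTU,PT}, and has been traced to
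the fact that the leading textures can be made real by rephasing~\cite{KKN}. Two
remedies are known. One may stay at a finite distance from the special point, where
subleading terms supply a phase~\cite{Kai}. Or one may use several moduli, so that the
hierarchies arise near a locus on which \CP\ is broken~\cite{Sp6,CMPP}.

We improve on these results in two steps. First, we turn the suppression into a theorem
that allows for cancellations among the Yukawa entries and for nonminimal K\"ahler
metrics. It shows that no other choice of weights or representations of $\SL$ can cure
the problem in the cusp limit.

Second, we remove the obstruction without adding a field. A subgroup of $\SL$ can have
a cusp that is not \CP\ invariant. Near such a cusp we obtain $\bar\theta=0$, realistic
hierarchies and an unsuppressed CKM phase from the most general superpotential. To our
knowledge, no earlier model derives all three from one modulus. Proofs are given in the
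Supplemental Material.

\section{Framework}

We use the $\mathcal N=1$ supergravity setting of LRS, with the modular group replaced
by a finite-index subgroup $\Gamma\subseteq\SL$. With $j_\gamma=c\tau+d$, the matter
fields, the superpotential and the dilaton transform as
\begin{align}
&\Phi\mapsto j_\gamma^{-k_\Phi}\rho_\Phi(\gamma)\,\Phi\,,\qquad
\mathscr W\mapsto j_\gamma^{-1}\mathscr W\,,\notag\\
&S\mapsto S-\frac{\delta_{\rm GS}}{8\pi^2}\ln j_\gamma\,,
\end{align}
where $\rho_\Phi$ has finite image. The Higgs doublets are modular invariant. We write
$\mathscr W\supset Q_iY^u_{ij}U^c_jH_u+Q_iY^d_{ij}D^c_jH_d$ and require $Y^{u,d}$ to be
holomorphic, also at every cusp.

\subsection{Anomalies and the QCD Angle}

We take the following from Refs.~\cite{FMST,LRS}. For the gauge kinetic function
\begin{equation}\label{eq:f3}
f_3=S+\frac{\widetilde B_3}{8\pi^2}\ln\eta^2+c_3\,,
\end{equation}
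the modular QCD anomaly cancels if
\begin{subequations}\label{eq:anomaly}
\begin{align}
&\mathcal A_3\equiv\sum_{i=1}^3(2k_{Q_i}+k_{U^c_i}+k_{D^c_i})-3
=\widetilde B_3-\delta_{\rm GS}\,,\\
&(\det\rho_Q)^2\det\rho_{U^c}\det\rho_{D^c}\,\chi_\eta^{\widetilde B_3}=1\,.
\end{align}
\end{subequations}
Here $\chi_\eta$ is the multiplier of $\eta^2$, and the second condition is due to LRS.
Both are imposed for each $\gamma\in\Gamma$.

As in those works, we assume that \CP\ is broken only by $\tau$. We also assume that
supersymmetry breaking gives the gluino mass the phase of the conjugate vacuum
superpotential $\overline{\mathscr W}_0$ and introduces no further phases. Then
\begin{equation}\label{eq:A}
\bar\theta=\arg\ASG\,,\quad
\ASG=\ee^{-8\pi^2f_3}\det(Y^uY^d)\,\mathscr W_0^{-3}\,.
\end{equation}
If $\ASG$ is regular on the compactified modular curve, it does not depend on $\tau$.

\subsection{Two Kinds of Cusps}

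\CP\ acts as an antiholomorphic involution that normalizes $\Gamma$, so it permutes the
cusps. We call a cusp \emph{real} if it is mapped to itself, and \emph{\CP-violating}
otherwise. The only cusp of $\SL$ is real.

Place the cusp at $\ii\infty$, and choose $N$ such that the Yukawa couplings are power
series in $z=\ee^{2\pi\ii\tau/N}$. We call a function \emph{tame} if it is
$O(|z|^{-\delta})$ for every $\delta>0$, and \emph{negligible} if it is $O(|z|^\delta)$
for some $\delta>0$. Powers of $\im\tau$ are tame. We write $A\lesssim B$ if $A/B$ is
tame. We allow any matter metrics that are tame, have tame inverses, and depend on
$\re\tau$ only through negligible terms. The minimal metrics $(2\im\tau)^{-k_\Phi}$ are
of this type.

The shape of the unitarity triangle is measured by
\begin{equation}
\xi=\frac{V_{us}V_{cb}V_{ub}^*V_{cs}^*}{|V_{us}V_{cb}|^2}\,,\qquad
J=|V_{us}V_{cb}|^2\im\xi\,,
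\end{equation}
where $V$ is the CKM matrix and $J$ the Jarlskog invariant. The data give
$\im\xi\approx0.35$.

\begin{theorem}\label{th:real}
Let the cusp be real and $\det Y^{u,d}\not\equiv0$. Suppose that, for some $a,b>0$,
\begin{align}
&|V_{us}|,\ m_u/m_c,\ m_d/m_s\lesssim|z|^a\,,\notag\\
&|V_{cb}|,\ m_c/m_t,\ m_s/m_b\lesssim|z|^b\,,\notag\\
&|V_{ub}|\lesssim|z|^{a+b}\,.\label{eq:pattern}
\end{align}
Then $J/|z|^{2a+2b}$ is negligible. In particular, if
$|z|^{a+b}\lesssim|V_{us}V_{cb}|$, then $\im\xi$ vanishes like a power of $|z|$.
\end{theorem}

The proof is in Sec.~\ref{app:real}. The hypotheses describe the observed pattern:
$|V_{us}|$ and $|V_{cb}|$ exceed the corresponding mass ratios, and
$|V_{ub}|<|V_{us}V_{cb}|$. The theorem concerns the limit $z\to0$. It does not forbid
fits at finite $z$ in which formally small terms are numerically large.

The way out is a \CP-violating cusp. \CP\ still forces the constant $\ASG$ to be real.
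But it now relates the Fourier coefficients at one cusp to those at another, so they
can be complex. If \CP\ acts by an element of $\mathrm{GL}(2,\mathbb Z)$, such cusps
first occur at index six (Sec.~\ref{app:forms}). We use
\begin{equation}\label{eq:CPtau}
\Gamma=\Gamma(2)\,,\qquad \CP:\ \tau\mapsto1/\bar\tau\,.
\end{equation}
This exchanges the inequivalent cusps $\ii\infty$ and $0$, and fixes the cusp $1$.

\section{Vanishing strong Phase and large weak Phase}

\subsection{The Model}

Let $q=\ee^{2\pi\ii\tau}$, and from now on $z=q^{1/14}$. Klein's weight-two triplet of
level seven is~\cite{Elkies}
\begin{align}
f&=\eta^3\,(\vartheta_1,\vartheta_3,-\vartheta_5)^T\,,\notag\\
\vartheta_r&=\sum_{n\in\mathbb Z}(-1)^nq^{(14n+r)^2/56}\,.
\end{align}
It transforms in a representation $\sigma$ of $\mathrm{PSL}(2,7)$, a group used for
lepton models in Ref.~\cite{DKLZ}. Let $\Pi(x_1,x_2,x_3)^T=(x_2,x_3,x_1)^T$ and
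$\rho=\Pi^{-1}\sigma\Pi$. We define the $3\times3$ matrices
\begin{align}
G&=\Bigl(4\Pi f(2\tau),\ f\bigl(\tfrac\tau2\bigr),\ f\bigl(\tfrac{\tau+7}2\bigr)\Bigr)\,,
\notag\\
F&=4\eta^{12}\,(G^T)^{-1}\,.\label{eq:GF}
\end{align}
The columns of $F$ are weight-four VVMFs of $\Gamma(2)$ in the dual of $\rho$. They obey
\begin{align}
&\det F=8\eta^{24}\,,\label{eq:detF}\\
&F=z^3\diag(z^3,z^2,1)\left[
\begin{pmatrix}0&2&-2\\1&2&2\\1&0&0\end{pmatrix}+O(z^7)\right].\label{eq:Fexp}
\end{align}
The exponents $(3,2,0)$ are the Froggatt--Nielsen charges~\cite{FN} that give the
Wolfenstein pattern. Here they are fixed by an irreducible representation.

From the Jacobi theta constants we also form the weight-zero function
\begin{equation}
\phi=\Bigl(\frac{\theta_2\theta_4}{2\theta_3^2}\Bigr)^{4/7}=z\,[1+O(z^7)]\,.
\end{equation}
Under $\Gamma(2)$, $\phi$ and $\theta_3^2$ transform with characters of order seven and
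two, respectively.

We assign $Q$ to $\rho$ with $k_Q=2$. Each right-handed quark $\psi$ is a singlet whose
character is the inverse of that of a function $u_\psi$:
\begin{equation}\label{eq:assign}
\begin{array}{c|ccccc}
\psi&U^c_1&U^c_2&U^c_3&D^c_1&D^c_{2,3}\\\hline
k_\psi&3&1&1&3&2\\
u_\psi&1&\phi^{-2}\theta_3^{-4}&\phi^{-3}\theta_3^{-4}&1&\phi^{-1}\theta_3^{-2}
\end{array}
\end{equation}
The finite modular group is thus $\mathrm{PSL}(2,7)\times\mathbb Z_{14}$. Together with
\eqref{eq:CPtau}, \CP\ acts as
\begin{align}
&Q\mapsto\bar\tau^{-2}\rho(\mathsf S)\,\bar Q\,,\qquad
\psi\mapsto(\ii\bar\tau)^{-k_\psi}\bar\psi\,,\notag\\
&S\mapsto\bar S-\frac{\delta_{\rm GS}}{8\pi^2}\ln(\ii\bar\tau)\,,\qquad
\mathscr W\mapsto(\ii\bar\tau)^{-1}\overline{\mathscr W}\,,\label{eq:CP}
\end{align}
and conjugates the Higgs fields.

\begin{theorem}\label{th:det}
The most general Yukawa column for $\psi$ allowed by $\Gamma(2)$, holomorphy and \CP\ is
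\begin{equation}\label{eq:column}
Y_\psi=u_\psi\,F\,v_\psi\,,\qquad v_\psi=(w_\psi,\bar w_\psi,r_\psi)^T\,,
\end{equation}
with constants $w_\psi\in\mathbb C$ and $r_\psi\in\mathbb R$. For all values of these
constants,
\begin{equation}\label{eq:det}
\det(Y^uY^d)=64\det v^u\det v^d\;\eta^{36}\,,
\end{equation}
where $v^{u}$ and $v^d$ are the matrices with columns $v_\psi$. The prefactor is real.
\end{theorem}

Equation~\eqref{eq:column} is derived in Sec.~\ref{app:forms}. A complex $w_\psi$ does
not break \CP: $\re w_\psi$, $\im w_\psi$ and $r_\psi$ are the three real couplings of
a \CP-invariant basis. To obtain \eqref{eq:det}, use \eqref{eq:detF} and
$\theta_2\theta_3\theta_4=2\eta^3$, which gives
\begin{equation}\label{eq:produ}
\prod_\psi u_\psi=\phi^{-7}\theta_3^{-12}=\eta^{-12}\,.
\end{equation}
Complex conjugation swaps two rows of $v^u$ and of $v^d$. Both determinants are
therefore imaginary, and their product is real. No texture zero and no relation among
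the couplings is needed.

\subsection{The QCD Angle}

The weights give $\mathcal A_3=21$, so the first anomaly condition holds for
\begin{equation}
\widetilde B_3=18\,,\qquad\delta_{\rm GS}=-3\,.
\end{equation}
The second holds as well. Indeed $\det\rho=1$, the singlet characters multiply to
$\chi_\eta^6$ by \eqref{eq:produ}, and $\chi_\eta^6$ is trivial on $\Gamma(2)$. For
real $c_3$, \CP\ sends $f_3$ to $\bar f_3+\frac{21}{8\pi^2}\ln(\ii\bar\tau)$. This is
the shift required by the anomaly of \eqref{eq:CP}.

Since $\delta_{\rm GS}=-3$, we can keep the hidden $\mathrm{SU}(3)$ condensate of LRS,
$\mathscr W_0=A\,\ee^{-8\pi^2S/3}$, where \CP\ makes $A$ real. Then
\begin{equation}
\ASG=64\,\ee^{-8\pi^2c_3}A^{-3}\det v^u\det v^d\in\mathbb R\,,
\end{equation}
independently of $\tau$ and $S$. Hence $\bar\theta$ is $0$ or $\pi$. As in
Refs.~\cite{FMST,LRS} the sign is not predicted, and we take $\ASG>0$. Reversing the
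sign of one $v_\psi$ achieves this without changing masses or mixings.

On $\Gamma(2)$, the anomaly conditions and \CP\ would also allow a factor $\phi^{7n}$,
$n\in\mathbb Z$, in $\ee^{-8\pi^2f_3}$. Regularity of $\ASG$, which we assume as LRS
do, selects $n=0$. This fixes an integer and involves no tuning.

\subsection{Masses, Mixings and the CKM Phase}

We use the minimal matter metrics and set
\begin{equation}
\eps=|z|=\ee^{-\pi\im\tau/7}\,,\qquad h=2\im\tau\,.
\end{equation}

\begin{theorem}\label{th:ckm}
For generic couplings and $\tau\to\ii\infty$,
\begin{subequations}\label{eq:hier}
\begin{align}
&m_u:m_c:m_t\sim h\eps^6:\eps^3:1\,,\\
&m_d:m_s:m_b\sim h^{1/2}\eps^4:\eps^2:1\,,\\
&|V_{us}|\sim\eps\,,\quad|V_{cb}|\sim\eps^2\,,\quad|V_{ub}|\sim\eps^3\,,
\end{align}
\end{subequations}
and $y_b/y_t\sim h^{1/2}\eps^2$. The invariant $\xi$ tends to a limit that is
independent of $\re\tau$ and has $\im\xi\neq0$. Thus $J\sim\eps^6$.
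\end{theorem}

The proof is in Sec.~\ref{app:limit}. The pattern \eqref{eq:hier} satisfies
\eqref{eq:pattern} with $(a,b)=(1,2)$, so the reality of the cusp cannot be dropped
from Theorem~\ref{th:real}.

A simple example uses only the numbers $0$, $1$ and $\ii$:
\begin{equation}\label{eq:simple}
(w,r)=\begin{cases}(0,1),\ (\ii,0),\ (1,0)&\text{for }U^c_{1,2,3}\,,\\
(1,0),\ (0,1),\ (\ii,1)&\text{for }D^c_{1,2,3}\,.\end{cases}
\end{equation}
In the cusp limit it gives $|V_{us}|\simeq2\eps$, $|V_{cb}|\simeq\sqrt{20}\,\eps^2$,
$|V_{ub}|\simeq4\eps^3$ and
\begin{equation}
\xi\to\tfrac15(1+2\ii)\,.
\end{equation}
This is a right unitarity triangle with $\delta\approx63^\circ$. The same couplings give
$J=0$ on the \CP-conserving circle $|\tau|=1$, and the opposite phase near the cusp $0$.

For a quantitative comparison we take $\eps=0.1$, that is $\im\tau\approx5.13$, with
any $\re\tau$, and
\begin{equation}\label{eq:bench}
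\begin{array}{c|ccc}
&1&2&3\\\hline
w_{U^c}/\alpha_u&0&0.7\ii&1+0.1\ii\\
r_{U^c}/\alpha_u&0.15&0&0\\\hline
w_{D^c}/\alpha_d&0.33&-0.11&-0.45+0.85\ii\\
r_{D^c}/\alpha_d&0&1.1&0.8
\end{array}
\end{equation}
The real scales $\alpha_{u,d}$ set $m_t$ and $m_b$, with $\alpha_d/\alpha_u\approx3.6$
for $\tan\beta=10$. The other eight observables are evaluated by hand in
Sec.~\ref{app:bench} and listed in Table~\ref{tab:fit}. All lie within one standard
deviation. In units of $\alpha_{u,d}$, the six lengths $(|w|^2+r^2)^{1/2}$ lie between
$0.15$ and $1.3$, while the up-type masses span five orders of magnitude. The zeros in
\eqref{eq:bench} only shorten the arithmetic.

\begin{table}[t]
\caption{The couplings \eqref{eq:bench} compared with the values at
$2\times10^{16}$\,GeV quoted in Ref.~\cite{FMST} for $\tan\beta=10$ and
$M_{\rm SUSY}=10$\,TeV.}\label{tab:fit}
\begin{ruledtabular}
\begin{tabular}{lcc}
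&Model&Data\\\hline
$10^3\,m_u/m_c$&2.19&$1.93\pm0.60$\\
$10^3\,m_c/m_t$&2.77&$2.82\pm0.12$\\
$10^2\,m_d/m_s$&4.87&$5.05\pm0.62$\\
$10^2\,m_s/m_b$&1.88&$1.82\pm0.10$\\
$\sin\theta_{12}$&0.2255&$0.2254\pm0.0007$\\
$10^2\sin\theta_{23}$&4.05&$4.01\pm0.06$\\
$10^3\sin\theta_{13}$&3.50&$3.49\pm0.13$\\
$\delta$&$67^\circ$&$(69.3\pm3.1)^\circ$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Corrections and ultraviolet Origin}

Nonminimal matter metrics rescale the Yukawa determinant by a positive number and leave
$\bar\theta$ unchanged~\cite{HS,LRS}. Supersymmetry breaking is more delicate. We have
not derived the phase alignment behind \eqref{eq:A}, and we have not stabilized $\tau$
or $S$. One ingredient of the alignment does hold very accurately. The threshold gives
$\partial f_3/\partial\im\tau=-\frac{3}{8\pi}E_2(\tau)$, whose phase is at most about
$24|q|\approx2\times10^{-13}$ at $\eps=0.1$. This is compatible with $J\sim\eps^6$
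because $|q|=\eps^{14}$.

Discrete Wilson lines can reduce the duality group of an orbifold to a subgroup of
$\SL$~\cite{ES,LT}, and such subgroups have been studied in connection with spontaneous
\CP\ violation~\cite{HKNO}. Our model is nevertheless a bottom-up construction. We do
not know a compactification that yields the \CP\ action \eqref{eq:CPtau} and the
order-seven character of $\phi$.

\section{Conclusion}

Whether one modulus can give both the observed hierarchies and a large CKM phase in the
cusp limit depends on how \CP\ acts on the cusp. At a real cusp, and hence for $\SL$,
it cannot. At a \CP-violating cusp it can, and the modular solution of the strong \CP\
problem is unaffected.

Our $\Gamma(2)$ model retains the $\eta$ threshold, the anomaly conditions and the
dilaton cancellation of LRS, and it reproduces the quark data. The price is a larger
number of parameters. With eighteen real couplings, the model fixes the determinant and
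the orders of magnitude of the observables, but not their precise values. Placing the
right-handed quarks in multiplets as well may restore some of that predictivity.

\begin{thebibliography}{99}
\bibitem{Feruglio17} F.~Feruglio, arXiv:1706.08749.
\bibitem{LiuDing} X.-G.~Liu and G.-J.~Ding, arXiv:2112.14761.
\bibitem{FGRT} F.~Feruglio, V.~Gherardi, A.~Romanino and A.~Titov, arXiv:2101.08718.
\bibitem{NPP} P.~P.~Novichkov, J.~T.~Penedo and S.~T.~Petcov, arXiv:2102.07488.
\bibitem{CLLR} M.-C.~Chen, X.~Li, X.-G.~Liu and M.~Ratz, arXiv:2506.23343.
\bibitem{NPPT} P.~P.~Novichkov, J.~T.~Penedo, S.~T.~Petcov and A.~V.~Titov,
arXiv:1905.11970.
\bibitem{FST} F.~Feruglio, A.~Strumia and A.~Titov, arXiv:2305.08908.
\bibitem{FPST} F.~Feruglio, M.~Parriciatu, A.~Strumia and A.~Titov, arXiv:2406.01689.
\bibitem{PP} J.~T.~Penedo and S.~T.~Petcov, arXiv:2404.08032.
\bibitem{FMST} F.~Feruglio, A.~Marrone, A.~Strumia and A.~Titov, arXiv:2505.20395.
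\bibitem{LRS} X.-G.~Liu, M.~Ratz and A.~Stewart, arXiv:2608.13796.
\bibitem{KKNTU} S.~Kikuchi, T.~Kobayashi, K.~Nasu, S.~Takada and H.~Uchida,
arXiv:2302.03326.
\bibitem{PT} S.~T.~Petcov and M.~Tanimoto, arXiv:2212.13336 and arXiv:2601.04529.
\bibitem{KKN} S.~Kikuchi, T.~Kobayashi and K.~Nasu, arXiv:2312.11809.
\bibitem{Kai} T.~Kai, J.~Kaidi, K.~Kina and H.~Otsuka, arXiv:2610.29754.
\bibitem{Sp6} S.~Kikuchi, T.~Kobayashi, K.~Nasu, S.~Takada and H.~Uchida,
arXiv:2310.17978.
\bibitem{CMPP} M.~Carducci, D.~Meloni, M.~Parriciatu and J.~T.~Penedo,
arXiv:2604.21979.
\bibitem{Elkies} N.~D.~Elkies, \emph{The Klein quartic in number theory}, in
\emph{The Eightfold Way}, MSRI Publ.\ \textbf{35}, 51 (1999).
\bibitem{DKLZ} G.-J.~Ding, S.~F.~King, C.-C.~Li and Y.-L.~Zhou, arXiv:2004.12662.
\bibitem{FN} C.~D.~Froggatt and H.~B.~Nielsen, Nucl.\ Phys.\ B \textbf{147}, 277 (1979).
\bibitem{HS} G.~Hiller and M.~Schmaltz, arXiv:hep-ph/0105254.
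\bibitem{ES} J.~Erler and M.~Spali\'nski, arXiv:hep-th/9208038.
\bibitem{LT} A.~Love and S.~Todd, arXiv:hep-th/9606161.
\bibitem{HKNO} T.~Higaki, T.~Kobayashi, K.~Nasu and H.~Otsuka, arXiv:2405.18813.
\end{thebibliography}

\clearpage
\begin{center}{\large\bfseries Supplemental Material}\end{center}
\setcounter{secnumdepth}{2}
\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}

\section{Modular Forms and allowed Couplings}\label{app:forms}

\paragraph*{Transformation laws.}
Let $\mathsf S\tau=-1/\tau$, $\mathsf T\tau=\tau+1$, $\zeta=\ee^{2\pi\ii/7}$ and
$s_n=\sin(2\pi n/7)$. Poisson summation gives
\[
\vartheta_r(-1/\tau)=2\sqrt{-\ii\tau/7}\sum_{r'=1,3,5}
\cos\frac{\pi rr'}{14}\;\vartheta_{r'}(\tau)\,.
\]
Hence $f(\gamma\tau)=j_\gamma^2\sigma(\gamma)f(\tau)$, with
$\sigma(\mathsf T)=\diag(\zeta,\zeta^2,\zeta^4)$ and
\begin{equation}
\sigma(\mathsf S)=-\frac2{\sqrt7}
\begin{pmatrix}s_2&s_1&s_4\\s_1&s_4&s_2\\s_4&s_2&s_1\end{pmatrix}.
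\end{equation}
This is Klein's representation of $\mathrm{PSL}(2,7)$~\cite{Elkies}. It has unit
determinant, and it stays irreducible on $\Gamma(2)$, which surjects onto
$\mathrm{SL}(2,\mathbb Z_7)$. By inspection,
$\Pi\sigma(\mathsf T)\Pi^{-1}=\sigma(\mathsf T)^2$ and
$\Pi\sigma(\mathsf S)\Pi=\sigma(\mathsf S)$. Therefore
$\rho(\mathsf T)=\sigma(\mathsf T)^4$ and $\rho(\mathsf S)=\sigma(\mathsf S)\Pi^{-1}$.

Define $(g|\gamma)(\tau)=j_\gamma^{-2}\rho(\gamma)^{-1}g(\gamma\tau)$, and let
$g_1,g_2,g_3$ be the columns of $G$. Substitution gives
\[
g_1|\mathsf T=g_1\,,\quad g_2|\mathsf T=g_3\,,\quad g_3|\mathsf T=g_2\,,\quad
g_2|\mathsf S=g_1\,.
\]
Then $g_1|\mathsf S=g_2$, and
$g_3|\mathsf S=g_1|\mathsf{STS}=g_1|\mathsf T^{-1}\mathsf S\mathsf T^{-1}=g_3$.
So $\SL$ permutes the columns through $S_3$, and the kernel $\Gamma(2)$ fixes each of
them.

From $f=(q^{1/7},q^{2/7},-q^{4/7})^T$, up to relative corrections $O(q)$, we find
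\begin{equation}
G=\diag(z,z^2,z^4)\left[
\begin{pmatrix}0&1&-1\\0&1&1\\4&-1&-1\end{pmatrix}+O(z^7)\right].
\end{equation}
Both $\det G$ and $\eta^{12}$ have weight six and are odd under $\mathsf S$ and
$\mathsf T$. Their ratio is $\SL$ invariant, holomorphic, and tends to $8$ at the cusp.
Thus $\det G=8\eta^{12}$, and \eqref{eq:detF} and \eqref{eq:Fexp} follow.

\paragraph*{Proof of \eqref{eq:column}.}
We measure orders at each cusp of $\Gamma(2)$ in its local parameter, which is
$q^{1/2}$ at $\ii\infty$. Since $\SL$ permutes the columns, at every cusp the entries
of $G$ have order at least $1/7$ and those of $F$ at least $3/7$. The form $\eta^{12}$
has order one. The forms $\theta_2^4$, $\theta_4^4$ and $\theta_3^4$ each have a single
simple zero, at $\ii\infty$, $0$ and $1$ respectively. At these three cusps the
nonconstant $u_\psi$ therefore have orders
\[
-\tfrac17(2,2,3)\,,\qquad-\tfrac17(3,3,1)\,,\qquad-\tfrac17(1,1,\tfrac32)\,.
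\]
All orders of all $u_\psi$ lie in $[-3/7,0]$. Hence $u_\psi Fv$ is holomorphic at every
cusp for any constant $v$. It has the required representation and the required weight
$k_Q+k_\psi-1$.

Conversely, let $Y_\psi$ be any allowed column. The vector
\[
v=\frac{F^{-1}Y_\psi}{u_\psi}=\frac{G^TY_\psi}{4u_\psi\eta^{12}}
\]
is $\Gamma(2)$ invariant and holomorphic in the upper half-plane. At each cusp its
order is an integer not smaller than $1/7-1$, and so is nonnegative. A holomorphic
function on a compact curve is constant, so $v$ is constant.

It remains to impose \CP. All our functions have real coefficients in $z$, so
$\tau\mapsto-\bar\tau$ conjugates them. Combining this with $\mathsf S$, and using
$\phi(-1/\tau)=\phi(\tau)$ and $\theta_3^2(-1/\tau)=-\ii\tau\,\theta_3^2(\tau)$, we get
\begin{align}
F(1/\bar\tau)&=-\bar\tau^4\rho(\mathsf S)\,\overline{F(\tau)}\,\Omega\,,\notag\\
u_\psi(1/\bar\tau)&=(\ii\bar\tau)^{k_\psi-3}\,\overline{u_\psi(\tau)}\,.
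\end{align}
Here $\Omega$ swaps the first two components, and $\rho(\mathsf S)$ is real, symmetric
and orthogonal. Under \eqref{eq:CP}, the term $Q^Tu_\psi Fv\,\psi$ becomes
$(\ii\bar\tau)^{-1}\bar Q^T\bar u_\psi\bar F\,\Omega v\,\bar\psi$. Invariance is
therefore equivalent to $\Omega v=\bar v$, which is \eqref{eq:column}.\hfill$\square$

\paragraph*{Minimal index.}
An element of $\mathrm{GL}(2,\mathbb Z)$ that normalizes $\Gamma$ preserves cusp widths.
A \CP-violating cusp thus requires two cusps of equal width. The widths add up to the
index $\mu$ in $\mathrm{PSL}(2,\mathbb Z)$. The genus formula bounds the number of cusps
by $2+\mu/6-e_2/2-2e_3/3$, where the numbers of elliptic points obey
$e_2\equiv\mu\bmod2$ and $e_3\equiv\mu\bmod3$. This allows one cusp for $\mu=1,2,5$ and
at most two for $\mu=3,4$. Only $\mu=4$ with widths $(2,2)$ remains. That group would
contain every conjugate of $\mathsf T^2$, and hence $\Gamma(2)$, which is impossible
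because $4$ does not divide $6$. So $\mu\geq6$.

\section{The CKM Matrix at a real Cusp}\label{app:real}

We first record an identity that is also used in Sec.~\ref{app:limit}. Let
$\hat Y=L\Delta R$ be invertible, with $\Delta$ diagonal and $|\Delta_i|$ increasing.
Write the singular value decomposition as $\hat Y=U\Delta s\,U'^\dagger$, with $s$
positive and diagonal. The min-max principle gives
$\|s^{\pm1}\|\le\|L^{\pm1}\|\,\|R^{\pm1}\|$. Equating the two forms of $\hat Y$ gives
\begin{equation}\label{eq:CPid}
C\equiv L^{-1}U=\Delta P\Delta^{-1}\,,\qquad P\equiv RU's^{-1}\,.
\end{equation}
For canonically normalized Yukawa matrices, the CKM matrix is the complex conjugate of
$\mathcal V=U_u^{-1}U_d$.

\paragraph*{Proof of Theorem~\ref{th:real}.}
Call a tame function \emph{almost real} if its imaginary part is negligible. Sums,
products and tame inverses of almost real functions are almost real.

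At a real cusp we can shift $\re\tau$ and choose the field basis so that \CP\ is
$\tau\mapsto-\bar\tau$, $\Phi\mapsto\bar\Phi$. The Yukawa matrices are then real power
series in $z$. Each matter metric obeys $K(-\bar\tau)=\overline{K(\tau)}$, and so is
almost real.

The Smith normal form over real convergent power series gives $Y^f=L_f\Delta_fR_f$ for
$f=u,d$. Here $L_f^{\pm1}$ and $R_f^{\pm1}$ are real power series, and
$\Delta_f=\diag(z^{n_1},z^{n_2},z^{n_3})$ with $n_1\ge n_2\ge n_3$. Up to a common
factor, the canonical matrix is $Z_QY^fZ_f$. The $Z^{\pm1}$ are tame, and
$Z_fZ_f^\dagger$ is an inverse metric. We apply \eqref{eq:CPid} with $L=Z_QL_f$ and
$R=R_fZ_f$. Then $s^{\pm1}$, $C^{\pm1}$ and $P^{\pm1}$ are tame, and
\eqref{eq:pattern} implies
\begin{equation}\label{eq:gaps}
n_1-n_2\ge a\,,\qquad n_2-n_3\ge b\,.
\end{equation}

\emph{Step 1: $P$ is almost real.} For $i>j$, $P_{ij}=C_{ij}z^{n_j-n_i}$ is negligible.
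Since $1/\det P$ is tame, so is each $1/P_{ii}$. We rephase the columns of $U$ and $U'$
together to make $P_{ii}>0$. The matrix
\[
Ps^2P^\dagger=R_fZ_fZ_f^\dagger R_f^\dagger
\]
is almost real. Up to negligible terms, its $(i,3)$ entry is $P_{i3}s_3^2P_{33}$, so
$P_{13}$ and $P_{23}$ are almost real. Its $(1,2)$ entry is
$P_{12}s_2^2P_{22}+P_{13}s_3^2\bar P_{23}$, so $P_{12}$ is almost real too.

\emph{Step 2: rescaling.} Let $E=\diag(z^{a+b},z^b,1)$ and write
$\tilde M=E^{-1}ME$. The entries of $\tilde C$ below the diagonal are negligible. By
\eqref{eq:gaps}, the others equal $P_{ij}z^\nu$ with $\nu\ge0$. Hence $\tilde C$ is
almost real. So is $\tilde C^{-1}$, because $\det\tilde C=\det C$.

\emph{Step 3: the CKM matrix.} The factor $Z_Q$ cancels in $\mathcal V$, leaving
\[
\tilde{\mathcal V}=\tilde C_u^{-1}\tilde X\tilde C_d\,,\qquad X=L_u^{-1}L_d\,.
\]
By \eqref{eq:pattern}, $\tilde{\mathcal V}$ is tame, and therefore $\tilde X$ is tame.
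Each nonzero entry of $\tilde X$ is $z^\nu$ times a real power series with nonzero
constant term. Tameness forces $\nu\ge0$, so $\tilde X$ is almost real. Thus
$\tilde{\mathcal V}$ is almost real, and
\[
\frac{J}{|z|^{2a+2b}}=\im\bigl(\tilde{\mathcal V}_{13}\tilde{\mathcal V}_{22}
\tilde{\mathcal V}_{12}^*\tilde{\mathcal V}_{23}^*\bigr)
\]
is negligible.\hfill$\square$

\section{Expansion at the \CP-violating Cusp}\label{app:limit}

\paragraph*{Proof of Theorem~\ref{th:ckm}.}
Canonical normalization multiplies a column of weight $k$ by $h^{k/2}$, up to a common
factor. We absorb the phase of $z$ into the quark fields. Equations \eqref{eq:Fexp} and
\eqref{eq:column} then give
\begin{align}
\hat Y^f&=E\,[M^f+O(\eps^7)]\,D_f\,,\quad E=\diag(\eps^3,\eps^2,1)\,,\notag\\
D_u&=h\diag(h\eps^3,\eps,1)\,,\notag\\
D_d&=h^{3/2}\eps^2\diag(h^{1/2}\eps,1,1)\,.\label{eq:Yhat}
\end{align}
The columns of the constant matrices $M^f$ are
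\begin{equation}\label{eq:m}
m(w,r)=(2\bar w-2r,\ w+2\bar w+2r,\ w)^T\,.
\end{equation}
A constant unitary rotation of $D^c_2$ and $D^c_3$ sets $M^d_{32}=0$. If $M^f$ and its
lower right $1\times1$ and $2\times2$ blocks are invertible, we can factor
$M^f=N^f\Lambda^f$. Here $N^f$ is upper triangular with unit diagonal, $\Lambda^f$ is
lower triangular, and $\Lambda^d_{32}=0$.

It follows that $\hat Y^f=L\Delta R$ with $L=EN^fE^{-1}$ and
$\Delta_i=E_i\Lambda^f_{ii}(D_f)_i$. Both $L$ and $R$ tend to the unit matrix. For $R$
this holds because the nonzero entries of $\Lambda^f$ below the diagonal come with a
ratio $(D_f)_j/(D_f)_i\to0$, while the $O(\eps^7)$ term is enhanced by at most
$\eps^{-3}$. Hence $s\to1$ in \eqref{eq:CPid}, and the singular values approach the
$|\Delta_i|$. This gives the mass ratios in \eqref{eq:hier} and $y_b/y_t$.

The matrices $C$ and $P$ are asymptotically unitary. By \eqref{eq:CPid} they are
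asymptotically lower and upper triangular, respectively. After a choice of phases both
therefore tend to the unit matrix. In both sectors
$|\Delta_i/\Delta_j|=O(E_i/E_j)$ for $i<j$, so $E^{-1}CE\to1$ as well. We conclude that
\begin{equation}
E^{-1}\mathcal VE\to X=(N^u)^{-1}N^d\,,\qquad
\xi\to\frac{X_{13}}{X_{12}X_{23}}\,.
\end{equation}

The entries of $X$ are rational functions of the real couplings, so one example
establishes the generic behavior. For \eqref{eq:simple},
\begin{align*}
&(N_{12},N_{23},N_{13})^u=(1,\,3,\,2)\,,\\
&(N_{12},N_{23},N_{13})^d=(-1,\,-1-2\ii,\,-2+2\ii)\,.
\end{align*}
The diagonals of $\Lambda^u$ and $\Lambda^d$ are $(-4,-4\ii,1)$ and $(8,2,\ii)$. Thus
$X_{12}=-2$, $X_{23}=-4-2\ii$ and $X_{13}=4\ii$, and $\xi\to(1+2\ii)/5$.
\hfill$\square$

\section{Evaluation of the Benchmark}\label{app:bench}

At $\eps=0.1$ we have $h=10.261$. We use \eqref{eq:Yhat} and drop only its $O(\eps^7)$
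term. In $H_f=\hat Y^f\hat Y^{f\dagger}$, the three columns $Em$ enter with relative
weights $(h^2\eps^6,\eps^2,1)$ for $f=u$ and $(h\eps^2,1,1)$ for $f=d$.

For \eqref{eq:bench}, the two heavier up columns have $r=0$, so they are orthogonal to
$\mathbf u\propto(1,-\eps,\eps^3)^T$. The third column of $H_u$ is proportional to
\[
\mathbf t\propto\bigl(2\eps^3\omega,\ \eps^2(1+2\omega),\ 1\bigr)^T\,,\quad
\omega=\frac{0.9851-0.2\ii}{1.0149}\,.
\]
Complete these to an orthonormal basis with
$\mathbf c^*\propto\mathbf t\times\mathbf u$. In this basis, and with $w=x+\ii y$, a
column $Em$ becomes $Em'$, where
\begin{align*}
m'_1&=-3.9801\,r\,,\\
m'_2&=(0.0590+0.3959\ii)\,x\\
&\quad-(0.3959+3.9592\ii)\,y+1.9693\,r\,,\\
m'_3&=(1.0004+0.0001\ii)\,x+0.9993\ii\,y\\
&\quad+(0.0006+0.0001\ii)\,r\,.
\end{align*}
This diagonalizes $H_u$ up to angles below $10^{-4}$. In units of $h\alpha_u$, the up
singular values are $6.13\times10^{-6}$, $2.792\times10^{-3}$ and $1.008$.

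In the down sector, $H_d=(h^{3/2}\eps^2\alpha_d)^2E\mathcal HE$ with
\begin{align*}
\mathcal H_{11}&=29.307\,,&\mathcal H_{12}&=-13.316-11.474\ii\,,\\
\mathcal H_{22}&=18.694\,,&\mathcal H_{13}&=1.911+2.705\ii\,,\\
\mathcal H_{33}&=0.9468\,,&\mathcal H_{23}&=-3.791+0.573\ii\,.
\end{align*}
Factor $\mathcal H=N\diag(d_1,d_2,d_3)N^\dagger$, with $N$ upper triangular and of unit
diagonal. Keeping further digits in the intermediate steps, one finds
\begin{align*}
d_1&=0.833\,,&N_{12}&=-2.302+0.161\ii\,,\\
d_2&=3.172\,,&N_{13}&=2.018+2.857\ii\,,\\
d_3&=0.9468\,,&N_{23}&=-4.003+0.605\ii\,.
\end{align*}
As a check, $d_1d_2d_3=2.501$ agrees with $h\eps^2\,|8\det(v^d/\alpha_d)|^2$.

Write $c_{23}=\cos\theta_{23}$. Up to relative corrections of about $10^{-3}$, the
heavy eigenvalue of $E\mathcal HE$ is $d_3/c_{23}^2=0.9484$, and
\begin{align*}
&\tan\theta_{23}=\eps^2|N_{23}|\,,\qquad\sin\theta_{13}=\eps^3c_{23}|N_{13}|\,,\\
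&\delta=\arg\frac{N_{13}}{N_{12}N_{23}}\,.
\end{align*}
After rephasing, the light block is $\eps^4$ times
\[
\begin{pmatrix}\eps^2(d_1+|N_{12}|^2d_2)&\eps c_{23}|N_{12}|d_2\\
\eps c_{23}|N_{12}|d_2&c_{23}^2d_2\end{pmatrix}.
\]
This matrix has entries $0.1772$, $0.7314$ and $3.1670$. Its eigenvalues are $0.00790$
and $3.336$, and its mixing angle obeys $\tan2\theta_{12}=0.489$. These numbers give
Table~\ref{tab:fit}, together with $y_b/y_t=0.031\,\alpha_d/\alpha_u$.

\end{document}
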